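\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\np}{\refstepcounter{theorem}\smallskip\par{\bf(\thetheorem)} }
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Yf}{\mathfrak{Y}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

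\title{Which Varieties Are Ample Divisors on Canonically Trivial Varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J32, 14D15}

\begin{abstract}
{\bf Theorem}. \textit{Let $X$ be a smooth complex projective variety of dimension $\geq 2$, whose canonical bundle satisfies an explicit positivity condition. Then $X$ is an ample divisor on a variety with trivial canonical class, other than a cone, iff $H^1(\Theta_X\otimes K_X^{-1})\neq 0$. Every element of this group is the normal class of exactly one extension of $X$.}

This is a higher-dimensional version of the theorem of Wahl and Arbarello--Bruno--Sernesi on canonical curves. In dimension $\geq 3$, the positivity condition holds for every ample divisor with large Seshadri constants on a Calabi-Yau variety. For $K_X$ large compared with a very ample bundle, we also show that the extensions are all birational, and that none is a Calabi-Yau unless the group has dimension one.
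\end{abstract}

\maketitle

\section*{0. Introduction}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq 2$, with tangent, cotangent and canonical bundles $\Theta$, $\Omega$, $K$. Line bundles are written additively. For $L$ ample, an {\em extension} of $(X,L)$ will be a normal projective variety $Y$ containing $X$ as an ample Cartier divisor, together with an isomorphism $N_{X/Y}\cong L$. Isomorphisms of extensions are to be the identity on $X$ and on $L$. The normal bundle sequence of $X\subset Y$ has a class
\[
e(Y)\in H^1(X,\Theta(-L)),
\]
the {\em normal class}. It records the first infinitesimal neighborhood of $X$ (a ``ribbon''), and it is $0$ for the projective cone over $(X,L)$.

The extensions of $(X,K)$ are exactly those with $K_Y\sim 0$. They have isolated singularities, and we call $Y$ a {\em Calabi-Yau} if these are canonical; we do not require $h^1(\Oc_Y)=0$. Wahl \cite{W3} asked which $(X,K)$ lie on a Calabi-Yau. He showed that a large divisor on a fixed regular Gorenstein variety $Z$ does not, unless $Z$ is itself a Calabi-Yau. In his situation the extensions are known beforehand, from a construction of Du Val applied to the sections of $-K_Z$, and the group $H^1(\Theta(-K))$ serves to show that there are no others. The criteria of Fujita \cite{F} and of Zak and L'vovsky \cite{Lv} also use cohomology to exclude extensions; see \cite{Lo} for a survey.

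The opposite problem is to produce $Y$ when one is given only $X$ and a cohomology class. For canonical curves the relevant space is dual to the cokernel of the Gaussian map \cite{W1}. Wahl \cite{W2} reduced the problem to a vanishing statement, which Arbarello, Bruno and Sernesi \cite{ABS} proved for genus $\geq 11$ and Clifford index $\geq 3$. Ciliberto, Dedieu and Sernesi \cite{CDS} went on to construct universal extensions and to treat $K$-3 surfaces. We know of no such result for varieties of general type of dimension $\geq 2$. Our main theorem provides one.

\begin{theoA}
Suppose $K$ is ample, and assume either
\begin{enumerate}
\item[(i)] $n\geq 3$, and the vector bundle $S^{n+1}\Omega\otimes K$ is ample; or
\item[(ii)] $n\geq 2$, and $K-(n+3)A$ is ample for some very ample $A$.
\end{enumerate}
Then $Y\mapsto e(Y)$ is a bijection from the isomorphism classes of extensions of $(X,K)$ onto $H^1(\Theta(-K))$. In particular, $X$ is an ample divisor on a normal variety with trivial canonical class, other than its cone, iff $H^1(\Theta(-K))\neq 0$.
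\end{theoA}

Nothing is assumed about the equations or syzygies of $X$. For $n\geq 3$ there is a version for any polarization (Theorem \ref{general}), which is a converse to Fujita's criterion.

Condition (i) is intrinsic, and it makes sense when $K$ generates the Picard group. It is also the kind of condition one should expect, since it holds automatically for positive enough divisors on Calabi-Yaus:

\begin{theoB}
Let $Y$ be an extension of $(X,K)$. Suppose the Seshadri constants of $\Oc_Y(X)$ at the points of $X$ are all $\geq\varepsilon$, where $\varepsilon>2(n+2)^2$. Then $S^{n+1}\Omega\otimes K$ is ample, and $e(Y)$ is a basis of $H^1(\Theta(-K))$.
\end{theoB}

One can also recover the variety $Z$ of \cite{W3} from $X$ alone. The picture found there for large divisors is, birationally, the only one possible.

\begin{theoC}
Suppose $K-(2n+5)A$ is ample for some very ample $A$, and $H^1(\Theta(-K))\neq0$. Then there is a projective variety $Z\supset X$ onto which every extension $Y$ of $(X,K)$, other than the cone, maps birationally. The map is regular along $X$ and is the identity on $X$. If $\omega$ denotes the normalized volume form of $Y$, then $e(Y)\mapsto\omega^{-1}$ defines a linear injection of $H^1(\Theta(-K))$ into the rational sections of $-K_Z$.
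\end{theoC}

\begin{coro}
Suppose $K-(2n+5)A$ is ample for some very ample $A$. Then $X$ is an ample divisor on a Calabi-Yau iff $h^1(\Theta(-K))=1$ and the unique non-conical extension is not uniruled.
\end{coro}

These results have three limits. First, as for curves, $h^1(\Theta(-K))$ does not decide whether the singularities of $Y$ are canonical (Remark \ref{sharp}). Second, some hypothesis is needed in Theorem A: for $n\geq 4$ it fails if in (ii) the system $|A|$ only gives a birational morphism (Example \ref{ex}). Third, we do not know whether the ampleness in (i) suffices for existence when $n=2$.

We build $Y$ from the infinitesimal neighborhoods of $X$, and do not deform the cone. The obstruction calculus for such neighborhoods is classical \cite{G}. An inductive construction of this kind was recently used for canonical curves in \cite{ABL}. In \S1 we show that formal extensions are algebraic, in the spirit of \cite{SGA}. Cases (i) and (ii) of Theorem A are proved in \S2 and \S3. Theorem C and the Corollary are proved in \S4. Theorem B and the obstructed example are in \S5.

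\section{Formal extensions}

\np Fix an ample $L$, and let $\Lf$ be the completion of its total space along the zero section, so that $\Oc_{\Lf}=\prod_{k\geq0}\Oc_X(-kL)$. A {\em formal extension} of $(X,L)$ is a formal scheme $\Yf$ along $X$, with normal bundle identified with $L$, which is locally isomorphic to $\Lf$ by maps inducing the identity on $X$ and on $L$. An extension $Y$ is smooth along $X$, and its completion $\hat Y$ is a formal extension. Since $X$ is ample, $Y$ has finitely many singular points.

\begin{lemma}\label{lift}
Let $\Fc$ be a line bundle on $\Yf$, with restriction $F$ to $X$. Then $H^0(\Yf,\Fc(jX))\to H^0(X,F+jL)$ is surjective for $j\gg0$.
\end{lemma}

\begin{proof}
Let $q_j$ be the corank of this map. Since $n\geq2$, the sum $h=\sum_{i\in\mathbb Z}h^1(F+iL)$ is finite. Choose $a$ so that $h^0(F+iL)=h^1(F+iL)=0$ for $i\leq a$. For $b>a$, the sheaves $\Fc(bX)$ and $\Fc(bX)/\Fc(aX)$ then have the same sections. The second is filtered with quotients $F+jL$, $a<j\leq b$. Hence
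\[
\sum_{a<j\leq b}\bigl(h^0(F+jL)-q_j\bigr)=h^0(\Yf,\Fc(bX))\geq\sum_{a<j\leq b}h^0(F+jL)-h .
\]
So $\sum q_j\leq h$.
\end{proof}

\begin{proposition}\label{alg}
Completion along $X$ is a bijection between isomorphism classes of extensions and of formal extensions of $(X,L)$. Any morphism $\hat Y\to\Pbb^N$ comes from a rational map on $Y$ which is regular along $X$.
\end{proposition}

\begin{proof}
If $\Fc$ is a reflexive sheaf on an extension $Y$, then $H^i(Y,\Fc(-kX))=0$ for $i\leq1$ and $k\gg0$, by the lemma of Enriques--Severi--Zariski. Therefore
\begin{equation*}
H^0(Y,\Fc)=H^0(\hat Y,\hat\Fc).\tag{$*$}
\end{equation*}
In particular $Y=\Proj\bigoplus_jH^0(\hat Y,\Oc(jX))$ is determined by $\hat Y$.

Conversely, given $\Yf$, let $R=\bigoplus_{j\geq0}H^0(\Yf,\Oc(jX))$, and let $s\in R_1$ be the equation of $X$. By Lemma \ref{lift}, the subring $R/sR$ of $\bigoplus H^0(X,jL)$ contains everything of high degree. So it is finitely generated, and hence so is $R$. The local rings of $\Yf$ are regular and $X$ is connected, so $R$ is a normal domain. Put $Y=\Proj R$.

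For each $k$, the ring $R/s^kR$ agrees in high degrees with the section ring of the subscheme $\{s^k=0\}$ of $\Yf$. So $s$ cuts out $X$ in $Y$, and $\hat Y=\Yf$. The sheaf $\Oc_Y(1)$ is invertible along $X$, because $R_j$ and $R_{j+1}$ have no base point on $X$ for $j\gg 0$. Thus $X$ is an ample Cartier divisor.

Finally, let a morphism $\hat Y\to\Pbb^N$ be given by sections $x_i$ of a line bundle $\Ac$. Multiply them by a non-zero section of $\Ac^{-1}(jX)$, which exists by Lemma \ref{lift}. This shows that their ratios are rational functions on $Y$. A rational function which is regular in a completed local ring is regular.
\end{proof}

\np\label{triv} Suppose $L=K$. Adjunction trivializes $K_Y$ along $X$. By Kodaira vanishing $H^i(X,-kK)=0$ for $i\leq1$ and $k\geq1$, so this trivialization lifts uniquely to $\hat Y$. By $(*)$ it gives an $(n+1)$-form $\omega$ on the smooth locus of $Y$. The divisor of $\omega$ misses the ample $X$, so it is $0$. Thus $K_Y\sim0$, and we call $\omega$ the {\em normalized volume form}.

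The singularities of $Y$ are canonical iff $\omega$ is regular on a resolution. Otherwise the canonical divisor of the resolution is exceptional and not effective, hence not pseudo-effective. So by \cite{BDPP}, $Y$ is a Calabi-Yau iff it is not uniruled.

\begin{remark}
Suppose $h^1(\Oc_X)=0$ and the canonical ring of $X$ is generated in degree $1$. Then all sections of $K$ lift to $R_1$, so $R$ is generated in degree $1$. In this case $X$ is a hyperplane section of each of its extensions, as in \cite{W3}.
\end{remark}

\section{Integrating the normal class}

\np Let $\gf_k$ be the sheaf of derivations of $\Oc_{\Lf}$ which raise degrees by $k$; we say these have {\em weight} $k$. For $k\geq1$ there is an exact sequence
\[
0\to\Oc_X(-kL)\to\gf_k\to\Theta(-kL)\to0,
\]
whose first term consists of the multiples of the Euler field. Let $\Gc$ be the sheaf of automorphisms of $\Lf$ inducing the identity on $X$ and $L$. The exponential identifies $\Gc$ with $\prod_{k\geq1}\gf_k$. Write $\Gc_k$ for the normal subgroup given by the weights $\geq k$. Then $\Gc_k/\Gc_{k+1}=\gf_k$ is central in $\Gc/\Gc_{k+1}$.

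Fix an affine covering $\{U_i\}$ of $X$. A formal extension is trivial over each $U_i$, so it is given by a cocycle $\{g_{ij}\}$ in $\Gc$, up to coboundaries. The weight $1$ part of the cocycle maps to the normal class in $H^1(\Theta(-L))$. (We ignore a universal sign.)

\begin{proposition}\label{obs}
\begin{enumerate}
\item[(a)] If $H^1(\Theta(-kL))=0$ for all $k\geq2$, then an extension of $(X,L)$ is determined by its normal class.
\item[(b)] If $n\geq3$ and $H^2(\Theta(-kL))=0$ for all $k\geq2$, then every element of $H^1(\Theta(-L))$ is the normal class of an extension.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{alg} we may work with cocycles.

(a) By Kodaira vanishing, $H^1(\gf_k)$ injects into $H^1(\Theta(-kL))$. Suppose two cocycles with the same normal class agree modulo $\Gc_k$. Their difference modulo $\Gc_{k+1}$ is a cocycle in $\gf_k$. It is a coboundary: for $k=1$ because the normal classes agree, and for $k\geq2$ by hypothesis. So after changing one of them by a $0$-cochain in $\Gc_k$, they agree modulo $\Gc_{k+1}$. The product of these changes converges.

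(b) Now $H^2(X,-kL)=0$ as well. So $H^1(\gf_1)=H^1(\Theta(-L))$, and $H^2(\gf_k)=0$ for $k\geq2$. The latter group contains the obstruction to lifting a cocycle from $\Gc/\Gc_k$ to $\Gc/\Gc_{k+1}$.
\end{proof}

\begin{theorem}\label{general}
Let $n\geq3$, and let $L$ be an ample line bundle such that $S^{n+1}\Omega\otimes(2L-K)$ is ample. Then $Y\mapsto e(Y)$ is a bijection from the isomorphism classes of extensions of $(X,L)$ onto $H^1(\Theta(-L))$.
\end{theorem}

\begin{proof}
We argue as for Griffiths' vanishing theorem (\cite{L}, 7.3.1). Let $\pi:P\to X$ be the bundle of rank one quotients of $\Omega$, with tautological bundle $\xi$. Then $K_P=2\pi^*K-n\xi$, so
\[
\xi+\pi^*(K+kL)=K_P+\bigl((n+1)\xi+\pi^*(kL-K)\bigr).
\]
For $k\geq2$ the last term is ample, by hypothesis. Kodaira vanishing on $P$ gives $H^j(X,\Omega(K+kL))=0$ for $j>0$. By duality, $H^i(\Theta(-kL))=0$ for $i<n$. Now apply Proposition \ref{obs}.
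\end{proof}

Taking $L=K$ gives case (i) of Theorem A.

\section{Extensions mapping to projective space}

\np On a surface the groups $H^2(\Theta(-kK))$ grow with $k$, and the argument above breaks down. We shall construct $\Yf$ together with a volume form and a map to projective space; this makes the obstruction groups much smaller. From now on $L=K$.

\begin{lemma}\label{euler}
Let $f:X\to\Pbb=\Pbb^N$ be a morphism and $A=f^*\Oc(1)$. If $K-3A$ is ample, then $H^i(f^*\Theta_{\Pbb}(-kK))=0$ for $i\leq1$ and $k\geq1$.
\end{lemma}

\begin{proof}
Let $V=H^0(\Pbb,\Oc(1))$, and twist the Euler sequence $0\to\Oc\to V^*\otimes A\to f^*\Theta_{\Pbb}\to0$ by $-kK$. Kodaira vanishing gives the result, except when $n=2$ and $i=1$. In that case we need, by duality, the surjectivity of
\[
V\otimes H^0(B-A)\to H^0(B),\qquad B=(k+1)K.
\]
This follows from the Koszul complex of $V\otimes\Oc\to A$, since $H^1(B-2A)=H^2(B-3A)=0$.
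\end{proof}

\np For the rest of this section, let $X\subset\Pbb$ be embedded by a very ample $A$ with $K-(n+3)A$ ample. Let $N$ be the normal bundle. By the Lemma, the coboundary gives isomorphisms
\begin{equation*}
H^0(N(-kK))\cong H^1(\Theta(-kK)),\qquad k\geq1.\tag{$**$}
\end{equation*}
The next proof uses an Eagon--Northcott type complex, as is common in work on syzygies (cf.\ \cite{EL}).

\begin{lemma}\label{normal}
$H^0(N(-kK))=H^1(N(-kK))=0$ for $k\geq2$.
\end{lemma}

\begin{proof}
Let $J$ be the bundle of $1$-jets of $A$. It is an extension of $A$ by $\Omega(A)$, so $\det J=K+(n+1)A$. The map $V\otimes\Oc\to J$ is surjective, with kernel $N^*(A)$. Its Buchsbaum--Rim complex (\cite{L}, Appendix B.2) gives an exact sequence
\[
\Lambda^{n+3}V\otimes J^*\otimes(\det J)^{-1}\to\Lambda^{n+2}V\otimes(\det J)^{-1}\to N^*(A)\to0.
\]
Put $M=(k-1)K-(n+2)A$, and note that $M-A$ is ample. Twisting by $(k+1)K-A$ gives
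\[
\Lambda^{n+3}V\otimes J^*(K+M)\to\Lambda^{n+2}V\otimes\Oc(K+M)\to N^*(K+kK)\to0.
\]
The middle term has no higher cohomology. The group $H^n(J^*(K+M))$ is dual to $H^0(J(-M))$. This is $0$, because $H^0(A-M)=0$ and, by Akizuki--Nakano vanishing, $H^0(\Omega(A-M))=0$. So the image of the first map has no $H^n$. It follows that $H^{n-1}$ and $H^n$ of the last term vanish, and Serre duality gives the Lemma.
\end{proof}

\np The total space of $K$ has a canonical volume form $\omega$. If $z_1,\dots,z_n$ are local coordinates on $X$ and $t$ is the corresponding fibre coordinate, then $\omega=dt\wedge dz_1\wedge\dots\wedge dz_n$. The field $a(z)t^k\cdot t\,\partial/\partial t$ has divergence $(k+1)a(z)t^k$. Hence each section of $\Theta(-kK)$ has a unique divergence-free lift to $\gf_k$.

Let $\Hc\subset\Gc$ be the subgroup preserving $\omega$, and $\Hc_k=\Hc\cap\Gc_k$. We have just seen that $\Hc_k/\Hc_{k+1}\cong\Theta(-kK)$ as sheaves of vector spaces.

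\begin{proposition}\label{constr}
For each $u\in H^0(N(-K))$ there are a cocycle $\{g_{ij}\}$ in $\Hc$ and morphisms $f_i:\Lf|_{U_i}\to\Pbb$ extending the embedding of $U_i$, such that $f_i\circ g_{ij}=f_j$ and the normal derivative of $f_i$ along $X$ is $u$. The terms of weight $k$ may be taken to be homogeneous polynomials of degree $k$ in $u$.
\end{proposition}

\begin{proof}
Take each $U_i$ inside a standard affine chart of $\Pbb$. Lift $u$ on $U_i$ to a section $c_i$ of $\Theta_{\Pbb}|_X(-K)$, and use $c_i$ as the weight $1$ term of $f_i$. Use $c_j-c_i\in\Theta(-K)$ as the weight $1$ term of $g_{ij}$.

Suppose that, for some $k\geq2$, the equations $g_{ij}g_{jl}=g_{il}$ and $f_i\circ g_{ij}=f_j$ hold in weights $<k$. Their errors in weight $k$ are a $2$-cochain $a$ in $\Theta(-kK)$ and a $1$-cochain $b$ in $\Theta_{\Pbb}|_X(-kK)$. Comparing $f_i\circ g_{ij}\circ g_{jl}$ with $f_i\circ g_{il}$ shows that $\delta b=\pm a$. So the image of $b$ in $N(-kK)$ is a cocycle, and by Lemma \ref{normal} it is a coboundary. We may therefore write
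\[
b_{ij}=c'_j-c'_i+d_{ij},\qquad c'_i\in\Theta_{\Pbb}|_X(-kK),\quad d_{ij}\in\Theta(-kK).
\]
Correct $f_i$ by $c'_i$, and correct $g_{ij}$ by the element of $\Hc_k$ given by $d_{ij}$, with the signs that make $b=0$. Then $a=0$ too, since $\Theta\to\Theta_{\Pbb}|_X$ is injective. This completes the induction.

We can make the $c_i$ depend linearly on $u$, and $c'_i$, $d_{ij}$ depend linearly on $b$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem A, case (ii)]
The normal class of the cocycle in Proposition \ref{constr} is the image of $u$ under $(**)$. By Proposition \ref{alg}, $e$ is surjective. By $(**)$ and Lemma \ref{normal}, $H^1(\Theta(-kK))=0$ for $k\geq2$. So $e$ is injective, by Proposition \ref{obs}(a).
\end{proof}

\section{A converse to the Du Val construction}

\np Assume now that $K-(2n+5)A$ is ample. For $u\in H^0(N(-K))$, Proposition \ref{constr} gives a formal extension $\Yf_u$, with normalized volume form $\omega_u$ and a morphism $f_u:\Yf_u\to\Pbb$. Let $Y_u$ be the corresponding extension, and $\Ac=f_u^*\Oc(1)$.

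We have $H^i(X,(n+3)A-kK)=0$ for $i\leq1$ and $k\geq1$. So every section $\sigma$ of $(n+3)A$ lifts uniquely to a section $\sigma_u$ of $\Ac^{n+3}$. On the charts, the coefficients of $\sigma_u$ are polynomials in $u$. By Proposition \ref{alg}, these lifts define a rational map
\[
\varphi_u:Y_u\dashrightarrow\Pbb\bigl(H^0(X,(n+3)A)^*\bigr).
\]
It is regular along $X$, where it restricts to the embedding by $|(n+3)A|$. Let $Z_u$ be the closure of its image.

\begin{lemma}\label{bir}
For $u\neq0$, $\varphi_u$ is birational onto $Z_u$.
\end{lemma}

\begin{proof}
The map $f_u$ is an immersion at the points of $X$ where $u$ does not vanish, so it is generically finite on $Y_u$. Choose a resolution $\tilde Y\to Y_u$, an isomorphism near $X$, on which $f_u$ becomes a morphism $f$. Put $H=f^*\Oc(1)$.

By Kawamata--Viehweg vanishing, $f_*K_{\tilde Y}\otimes\Oc(n+2)$ is $0$-regular, hence globally generated. So $|K_{\tilde Y}+(n+2)H|$ separates the points of a general fibre of $f$, and $|K_{\tilde Y}+(n+3)H|$ is birational. After dividing by $\omega_u$, the sections of the latter bundle become sections of $\Ac^{n+3}$ on $\Yf_u$. Hence they are among the $\sigma_u$.
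\end{proof}

\np Let $s_0,\dots,s_p$ be sections of powers $\Ac^{d_0},\dots,\Ac^{d_p}$ of a line bundle, on a smooth (formal) variety of dimension $p$. Their {\em Wronskian}
\[
\sum_i(-1)^id_is_i\;ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_p
\]
is a well-defined $p$-form with values in $\Ac^{d_0+\dots+d_p}$.

\begin{lemma}\label{same}
$Z_u$ is the same for all $u\neq0$.
\end{lemma}

\begin{proof}
Let $u=u_0+\tau u_1$, with $u_0\neq0$ and $\tau\in\Cbb$. The $\Yf_u$ fit together into a formal scheme along $X\times\Cbb$, of dimension $n+2$, with volume form $\omega_u\wedge d\tau$.

Take linear forms $x_0,\dots,x_{n+1}$ on $\Pbb$, and any $\sigma$ as above. The Wronskian of $x_0,\dots,x_{n+1},\sigma_u$, divided by the volume form, is a section of $\Ac^{2n+5}$. It vanishes on $X\times\Cbb$, because there the $x_i$ and $\sigma_u$ do not depend on $\tau$. But $H^0(X,(2n+5)A-kK)=0$ for $k\geq1$. So the Wronskian vanishes identically.

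Now fix a point of $X$ where $u_0\neq0$. Choose the $x_i$ so that the ratios $x_i/x_0$ are formal coordinates on $\Yf_{u_0}$ at this point. Together with $\tau$, they are formal coordinates on the total space. The vanishing of the Wronskian says that, in these coordinates, each $\sigma_u/x_0^{n+3}$ is independent of $\tau$. So a homogeneous polynomial relation among the $\sigma_u$ which holds for $\tau=0$ holds for all $\tau$. Thus $Z_u\subset Z_{u_0}$ for every $u$, and the Lemma follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, the non-conical extensions are the $Y_u$ with $u\neq0$. By Lemmas \ref{bir} and \ref{same}, they all map birationally onto one variety $Z$.

Choose linear forms $x_0,\dots,x_{n+1}$ so that the functions $y_i=x_i/x_0$, $i\geq1$, are algebraically independent on $Z$. Write the Wronskian of the $x_i$ on $\Yf_u$ as $w_u\omega_u$, where $w_u$ is a section of $\Ac^{n+2}$. Along $X$, $w_u$ is a determinant in which only the column of normal derivatives depends on $u$. So $w_u|_X$ is linear in $u$. The section $x_0w_u$ of $\Ac^{n+3}$ is the unique lift of its restriction to $X$. Hence $x_0w_u/x_0^{n+3}$ is a rational function on $Z$ which depends linearly on $u$. Therefore so does
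\[
\omega_u^{-1}=\frac{x_0w_u}{x_0^{n+3}}\,(dy_1\wedge\dots\wedge dy_{n+1})^{-1}.
\]
This is non-zero for $u\neq0$, so the linear map is injective.
\end{proof}

\begin{proof}[Proof of the Corollary]
The cone is uniruled. Suppose $Y_{u_0}$ is a Calabi-Yau, so that $u_0\neq0$. Then $\omega_{u_0}$ is regular on every smooth model of $Z$, and in particular on the smooth locus of $Y_u$ for each $u\neq 0$. So it is a constant multiple of $\omega_u$. By Theorem C, $u$ is a multiple of $u_0$. Thus $h^1(\Theta(-K))=1$. The rest follows from Theorem A and (\ref{triv}).
\end{proof}

\begin{remark}\label{sharp}
The constants in Theorem A(ii) and in the Corollary must grow linearly with $n$. A hypersurface of degree $2n+4$ in $\Pbb^{n+1}$ has $K=(n+2)A$. The double cover of $\Pbb^{n+1}$ branched along it is a non-conical extension with normal class $0$. A general complete intersection of type $(n+3,n+3)$ has $K=(n+3)A$, and lies on a pencil of Calabi-Yaus.

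The last condition in the Corollary cannot be dropped. Let $Y\subset\Pbb^{n+2}$ have degree $n+3$, with a single singular point, ordinary of multiplicity $n+2$. Let $X\subset Y$ be a general hypersurface section of high degree. Then $h^1(\Theta(-K))=1$ by Theorem B, but $Y$ is rational.
\end{remark}

\section{Positivity on Calabi-Yaus, and an obstructed class}

\np Theorem B rests on a weighted form of the classical Wronskian argument. We use $\mathbb Q$-twisted bundles as in \cite{L}, \S6.2. We also use Demailly's description of Seshadri constants (\cite{L}, 5.1.17). It says that if $D$ is ample, $x$ is a smooth point, and $s(k)$ is the largest order of jets at $x$ separated by $|kD|$, then $s(k)/k$ tends to the Seshadri constant of $D$ at $x$.

\begin{proposition}\label{nef}
Let $Y$ be an extension of $(X,K)$, and suppose the Seshadri constants of $\Oc_Y(X)$ are $\geq\varepsilon$ along $X$. Then $\Omega_Y|_X\langle\lambda K\rangle$ is nef for every rational $\lambda\geq2(n+2)/\varepsilon$.
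\end{proposition}

\begin{proof}
Let $\nu:\Gamma\to X$ be a non-constant map from a smooth projective curve, and put $\ell=\deg\nu^*K$. Let
\[
0\to G\to\nu^*\Omega_Y\to Q\to0
\]
be exact, with $Q$ a line bundle of degree $q$. By the Barton--Kleiman criterion (\cite{L}, 6.1.18), it suffices to show that $q\geq-2(n+2)\ell/\varepsilon$. Since $K_Y\sim0$, the rank $n$ bundle $G$ has degree $-q$.

Let $\mathfrak m$ be the ideal of the graph of $\nu$ in $\Gamma\times Y$, so that $\mathfrak m/\mathfrak m^2=\nu^*\Omega_Y$. Let $\mathfrak n$ be the kernel of $\mathfrak m\to Q$, and put
\[
\mathfrak a_s=\sum_{a+2b>s}\mathfrak m^a\mathfrak n^b.
\]
Locally $\mathfrak m=(z,w_1,\dots,w_n)$ and $\mathfrak n=(z^2,w_1,\dots,w_n)$. So $\Oc/\mathfrak a_s$ is locally free over $\Gamma$, with basis the monomials $z^aw^\beta$ such that $a+2|\beta|\leq s$. Let $E_{k,s}$ be the direct image on $\Gamma$ of $\Oc_Y(kX)\otimes\Oc/\mathfrak a_s$. It has a filtration with quotients
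\[
\nu^*(kK)\otimes Q^a\otimes S^bG,\qquad a+2b\leq s.
\]
Its slope is therefore the average of $k\ell+(a-|\beta|/n)q$ over these monomials. The barycenter of the simplex $a+2|\beta|\leq s$ in $\mathbb R_{\geq0}^{n+1}$ has $a=s/(n+2)$ and $\beta_i=s/(2n+4)$. So the slope is
\[
k\ell+\frac{sq}{2(n+2)}+o(s).
\]

Fix $x\in\nu(\Gamma)$, and take $s=s(k)$ for the divisor $X$ at $x$. Since $\mathfrak m^{s+1}\subset\mathfrak a_s$, the bundle $E_{k,s}$ is generically generated by $H^0(Y,\Oc(kX))$. So its slope is $\geq0$. Divide by $s$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E=\Theta_Y|_X$. By the Proposition, $E^*\langle\lambda K\rangle$ is nef for some $\lambda<1/(n+2)$, and so is its quotient $\Omega\langle\lambda K\rangle$. Hence $\Omega\langle K/(n+1)\rangle$ is ample; that is, $S^{n+1}\Omega\otimes K$ is ample.

Let $\pi:P\to X$ be the bundle of rank one quotients of $E^*$, with tautological bundle $\xi$. As $\det E$ is trivial,
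\[
\xi+2\pi^*K=K_P+\bigl((n+2)\xi+\pi^*K\bigr),
\]
and the last term is ample. By Kodaira vanishing and duality, $H^i(E(-K))=0$ for $i<n$. So in the normal bundle sequence the coboundary $H^0(\Oc_X)\to H^1(\Theta(-K))$ is an isomorphism. It sends $1$ to $e(Y)$.
\end{proof}

\begin{example}\label{ex}
Let $n\geq4$ and $d\geq n+5$. Let $t,x_1,\dots,x_{n+1}$ be affine coordinates on $\Pbb^{n+2}$, centered at a point $p$. Put
\[
F=t^2+\phi(x)+G(t,x),\qquad s=t+S(t,x),
\]
where $\phi$, $G$, $S$ are general forms of degrees $n+1$, $n+3$, $d$. The projective complete intersection $\{F=s=0\}$ is smooth except at $p$, which is an ordinary point of multiplicity $n+1$. Let $X$ be its blow-up at $p$, with exceptional divisor $D$, and let $A$ be the pull-back of $\Oc(1)$. Then $K=dA-D$. So $K-(n+3)A$ is very ample, and $|A|$ gives a birational morphism.

Near $p$, use $(s,x)$ as coordinates. Then $F\equiv F_0(x)+sF_1(x)$ modulo $s^2$, where $F_0$ has order $n+1$ and $F_1$ has order $\geq n+2$. So blowing up the ideal $(x)$ at $p$ on the scheme $\{F=s^2=0\}$ gives a ribbon on $X$ with normal bundle $dA$. Multiply its class by the equation of $D$, to get
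\[
\eta\in H^1(\Theta(-K)).
\]
The ribbon with class $\eta$ maps to $\Pbb^{n+2}$. On it, $s$ pulls back locally to the product of an equation of $X$ and an equation of $D$.

Suppose $\eta=e(Y)$. By Lemma \ref{euler}, the map to $\Pbb^{n+2}$ extends from the ribbon to $\hat Y$. The pull-back of $F$ is $0$, since it vanishes on $X$ and $H^0((n+3)A-kK)=0$ for $k\geq1$. Let $\ord$ denote the order of vanishing along the codimension $2$ subvariety $D$ of $\hat Y$. Since $t$ and the $x_i$ vanish on $D$, the equation $F=0$ gives $2\ord t\geq n+1\geq5$. Hence $\ord s\geq3$. But the description of $s$ on the ribbon gives $\ord s\leq2$.

So $\eta$ is not the normal class of any extension. In particular $\eta\neq0$, since $0$ is the class of the cone.
\end{example}

\begin{thebibliography}{BDPP}

\bibitem[ABL]{ABL} E. Arbarello, A. Bruno and M. Lelli-Chiesa, \emph{Embedded multiple curves and the integrability of ribbons}, arXiv:2612.27055.

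\bibitem[ABS]{ABS} E. Arbarello, A. Bruno and E. Sernesi, \emph{On hyperplane sections of K3 surfaces}, Algebr. Geom. 4 (2017).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[CDS]{CDS} C. Ciliberto, T. Dedieu and E. Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020).

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993).

\bibitem[F]{F} T. Fujita, \emph{Impossibility criterion of being an ample divisor}, J. Math. Soc. Japan 34 (1982).

\bibitem[G]{G} P. Griffiths, \emph{The extension problem in complex analysis II: embeddings with positive normal bundle}, Amer. J. Math. 88 (1966).

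\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[Lo]{Lo} A. F. Lopez, \emph{On the extendability of projective varieties: a survey} (with an appendix by T. Dedieu), arXiv:2102.04431.

\bibitem[Lv]{Lv} S. L'vovsky, \emph{Extensions of projective varieties and deformations I, II}, Michigan Math. J. 39 (1992).

\bibitem[SGA]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[W1]{W1} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. 55 (1987).

\bibitem[W2]{W2} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997).

\bibitem[W3]{W3} J. Wahl, \emph{Hyperplane sections of Calabi-Yau varieties}, J. Reine Angew. Math. 544 (2002).

\end{thebibliography}

\end{document}
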